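\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\FT}{\mathcal F(\langle T\rangle)}

\numberwithin{equation}{section}

\title[Characters of Full Groups via Random Closed Sets]{Characters of Full Groups of Cantor Minimal Systems via Random Closed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider a minimal homeomorphism $T$ of the Cantor set and a group $\Gamma$ that is its topological full group, its AF full group, or the commutator subgroup of one of these. Dudko and Medynets proved that the non-regular indecomposable characters of $\Gamma$ are exactly the functions
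\[
\chi(g)=\rho(g)\prod_{i=1}^k\mu_i(\fix(g)),
\]
where the $\mu_i$ are ergodic invariant measures and $\rho$ is a homomorphism into the unit circle. We give a short proof that treats the four groups at once. Two estimates for finite alternating groups attach to each character an invariant random closed subset of the Cantor set. For a non-regular indecomposable character this set is finite, and each of its points contributes one factor to the product.

The same proof classifies the characters of full groups of minimal almost finite actions, as conjectured by Dudko and Medynets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{character} of a countable group $\Gamma$ is a positive definite class function $\chi:\Gamma\to\mathbb C$ with $\chi(e)=1$. The characters form a convex set, and its extreme points are called \emph{indecomposable}. They parametrize the finite factor representations of $\Gamma$ up to quasi-equivalence.

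Thoma \cite{Thoma} found the indecomposable characters of the infinite symmetric group, and Vershik and Kerov \cite{VK} recovered his list by approximation with finite subgroups. Many of these characters have the form $g\mapsto\mu(\fix(g))$, where $\fix(g)$ is the set of fixed points of $g$ in an action preserving a probability measure $\mu$. Vershik \cite{Vershik} proposed that non-free actions should account for the characters of many other groups. This has been confirmed for various inductive limits of symmetric and alternating groups \cite{LP,GP,Dudko,DM13,Thomas}. Related results for Higman--Thompson groups and branch groups can be found in \cite{DM14,DG}.

In \cite{DM26}, Dudko and Medynets obtained such a description for the full groups of all Cantor minimal systems. These groups determine the system up to flip conjugacy \cite{GPS}, and their commutator subgroups include the first known finitely generated infinite simple amenable groups \cite{Matui06,JM}. The invariant random subgroups of the commutator subgroups had been classified earlier by Zheng \cite{Zheng}, following work on locally finite groups in \cite{TTD,DM17}. The purpose of this paper is to give a simpler proof of the theorem of Dudko and Medynets.

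\subsection{Statements of the Main Results}

Throughout, $X$ is the Cantor set. If a countable group $\Lambda$ acts on $X$ by homeomorphisms, its \emph{full group} $\mathcal F(\Lambda)$ consists of the homeomorphisms that agree near each point with some element of $\Lambda$. A \emph{Cantor minimal system} $(X,T)$ is given by a homeomorphism $T$ all of whose orbits are dense. For $x_0\in X$, the \emph{AF full group} $\FT_{x_0}$ is the stabilizer in $\FT$ of the set $\{T^jx_0:j\geq0\}$. The \emph{regular character} $\delta_e$ is the indicator function of the identity.

\begin{theorem}[{Dudko--Medynets \cite[Theorem 1.1]{DM26}}]\label{ThmMain}
Let $(X,T)$ be a Cantor minimal system, and let $\Gamma$ be one of the groups $\FT$, $\FT_{x_0}$, $\FT'$, $(\FT_{x_0})'$. The indecomposable characters of $\Gamma$ are exactly $\delta_e$ and the functions
\begin{equation}\label{EqMain}
\chi(g)=\rho(g)\prod_{i=1}^k\mu_i(\fix(g)),\qquad g\in\Gamma,
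\end{equation}
where $k\geq0$, the $\mu_i$ are ergodic $T$-invariant probability measures, not necessarily distinct, and $\rho:\Gamma\to S^1$ is a homomorphism. For the two commutator subgroups, $\rho$ is necessarily trivial.
\end{theorem}

The case $k=0$ gives the homomorphisms into $S^1$, among them $\chi=1$. Our proof uses only the fact that elements of $\Gamma$ permute most of the levels of suitable clopen towers. It therefore also gives the following extension of the classification, which was conjectured in \cite[Section 1.1]{DM26}. Almost finiteness is defined in Section~\ref{SecAlmostFinite}.

\begin{theorem}\label{ThmAlmostFinite}
Suppose that a countable group $\Lambda$ acts on $X$ minimally and almost finitely, and let $\mathcal F(\Lambda)'\leq\Gamma\leq\mathcal F(\Lambda)$. The indecomposable characters of $\Gamma$ are exactly $\delta_e$ and the functions \eqref{EqMain} with ergodic $\Lambda$-invariant probability measures $\mu_i$. If $\Gamma=\mathcal F(\Lambda)'$, then $\rho$ is necessarily trivial.
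\end{theorem}

According to a recent preprint of Glasner and Liu \cite[Theorem E]{GL}, the hypothesis holds for every free minimal Cantor action of a countably infinite amenable group.

We now outline the proof. The group $\Gamma$ contains an increasing union $A$ of products of finite alternating groups. Write a character as $\chi=\tr\circ\pi$, and let $P^U$ be the projection onto the vectors fixed by all elements of $A$ supported in a clopen set $U$. Large alternating groups have no nontrivial representations of small dimension. Together with Schur orthogonality and Pieri's rule, this gives directly
\begin{equation}\label{EqIntro}
P^UP^V=P^{U\cup V},\qquad \chi(a)=\tr(P^{\supp(a)})\quad(a\in A).
\end{equation}
The first identity allows us to regard $P^U$ as the event that a random closed set $K$ misses $U$. The second then reads $\chi(a)=\mathbb P(K\subset\fix(a))$. A random permutation of the levels of high towers moves finitely many given points almost independently. For a non-regular indecomposable $\chi$, this forces $K$ to be finite and produces the products in \eqref{EqMain}. Finally, every $g\in\Gamma$ differs from an element of $A$ by an element of small support, and the images of these corrections converge to the scalar $\rho(g)$.

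To our knowledge, the proof in \cite{DM26} is the only previous proof of Theorem~\ref{ThmMain}. There, \eqref{EqIntro} is derived from an automatic continuity theorem and a construction of asymptotically central involutions. The character is then converted into a linear functional on the continuous functions on the closure of the set of ergodic measures, and a separate argument shows that the representing measure is integer-valued. The passage to larger groups uses central decompositions and structure theorems for full groups. None of these steps is needed here, and neither is the simplicity of the commutator subgroups. Apart from textbook facts, we use only the existence of nested Kakutani--Rokhlin partitions.

Several ingredients come from earlier work. The projections $P^U$ and the identities \eqref{EqIntro} are taken from \cite{DM26}, which builds on \cite{Dudko,DM13}; only our proofs of the identities are different. The idea of comparing $\pi$ with the continuous extension of its restriction to a dense subgroup is also from \cite{DM26}. The averaging argument of Section~\ref{SecRandom} is a version of the one by which Zheng \cite[Appendix A]{Zheng} classified $A$-invariant random closed sets, and the method was used earlier in \cite{TTD}. Lemma~\ref{LemDisplace} is an analogue for traces of the classical double commutator lemma (see \cite{Zheng}), and it uses the least dimension of a representation in the manner of Gowers' quasirandom groups \cite{Gowers}.

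\subsection{Structure of the Paper}

Section~\ref{SecPrelim} recalls the facts about characters that we need and introduces a class of groups containing the four groups of Theorem~\ref{ThmMain}. In Section~\ref{SecPermutation} we check that the listed characters are indecomposable.

Section~\ref{SecProjections} proves \eqref{EqIntro}. In Section~\ref{SecRandom} we construct the random closed set and compute the character on $A$.

The proof of Theorem~\ref{ThmMain} is completed in Section~\ref{SecClassification}. Section~\ref{SecAlmostFinite} is needed only for Theorem~\ref{ThmAlmostFinite}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Characters and Traces}

We use the following standard facts; see \cite[Chapter 11]{BH}. The GNS construction assigns to a character $\chi$ of $\Gamma$ a unitary representation $\pi$ and a faithful normal tracial state $\tr$ on $\mathcal M=\pi(\Gamma)''$ such that $\chi=\tr\circ\pi$. The character is indecomposable if and only if $\mathcal M$ is a factor. The regular character is indecomposable if every element other than $e$ has an infinite conjugacy class. Products and averages of characters are characters.

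Put $\|y\|_2=\tr(y^*y)^{1/2}$. The span of $\pi(\Gamma)$ is dense in $\mathcal M$ for this norm. On the unitary group $U(\mathcal M)$ the norm induces a complete bi-invariant metric.

\subsection{Castles and Approximable Groups}

For a homeomorphism $g$ of $X$, write $\supp(g)=X\setminus\fix(g)$. A \emph{tower} of height $m$ consists of disjoint nonempty clopen sets $C_1,\dots,C_m$, called \emph{levels}, and homeomorphisms $t_i:C_1\to C_i$ with $t_1=\mathrm{id}$. Its \emph{columns} are the sets $\{t_1x,\dots,t_mx\}$, $x\in C_1$. Restricting the maps $t_i$ to a nonempty clopen subset of $C_1$ gives a \emph{slice} of the tower. A permutation $\sigma\in\sym(m)$ acts by $t_ix\mapsto t_{\sigma(i)}x$ on the tower and trivially elsewhere. A \emph{castle} is a partition of $X$ into finitely many towers.

Given a sequence of castles $(\Xi_n)$, let $A_n$ be the product of the alternating groups of the towers of $\Xi_n$, and let $\ell_n$ be the least height of these towers. Let $\mu_{n,x}$ be the uniform probability measure on the column of $\Xi_n$ through $x$.

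\begin{definition}
The sequence $(\Xi_n)$ is \emph{admissible} if
\begin{itemize}
\item[(C1)] $A_n\subset A_{n+1}$ and $\ell_n\geq5$ for all $n$, and $\ell_n\to\infty$;
\item[(C2)] each clopen set is a union of levels of $\Xi_n$ for all large $n$;
\item[(C3)] for each nonempty clopen set $U$ there is $c(U)>0$ such that $\inf_x\mu_{n,x}(U)\geq c(U)$ for all large $n$.
\end{itemize}
We then put $A=\bigcup_nA_n$. This group is perfect.
\end{definition}

\begin{definition}
A sequence of sets $(Z_n)$ is \emph{thin} if $Z_n$ is a union of levels of $\Xi_n$ and $\sup_x\mu_{n,x}(Z_n)\to0$. A homeomorphism $g$ is \emph{approximable} if there are a thin sequence $(Z_n)$ and elements $a_n\in A_n$ such that
\begin{equation}\label{EqApprox}
\supp(a_n^{-1}g)\subset Z_n\quad\text{for all }n.
\end{equation}
An \emph{approximable group} is a countable group of approximable homeomorphisms that contains $A$.
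\end{definition}

\begin{remark}\label{RemCriterion}
Assume (C1), and let $(Z_n)$ be thin. Suppose that, for large $n$, the homeomorphism $g$ maps each level outside $Z_n$ onto a level, keeping each of its points in the same column. Then $g$ is approximable. Indeed, we may enlarge $Z_n$ so that it contains at least two levels of each tower. The injection that $g$ induces on the other levels of the tower then extends to an even permutation.
\end{remark}

By an \emph{invariant measure} we mean an $A$-invariant Borel probability measure on $X$. The ergodic ones are the extreme points of the set of invariant measures. Set
\[
D(g,h)=\sup\{\mu(\{x:gx\neq hx\}):\mu\text{ is an invariant measure}\}.
\]

\begin{lemma}\label{LemBasic}
Let $(\Xi_n)$ be admissible and let $\Gamma$ be an approximable group.
\begin{enumerate}
\item Every invariant measure is $\Gamma$-invariant, so $D$ is a bi-invariant pseudometric on $\Gamma$. In \eqref{EqApprox} we have $D(a_n,g)\to0$.
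\item If $(Z_n)$ is thin and $W$ is a nonempty clopen set, then there are $b_n\in A$ such that $D(b_n,e)\to0$ and $b_nZ_n\subset W$ for large $n$.
\item The commutator subgroup $\Gamma'$ contains $A$ and is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(Z_n)$ is thin, then $\mu(Z_n)=\int\mu_{n,x}(Z_n)\,d\mu(x)\to0$ uniformly over invariant measures $\mu$. Hence $D(a_n,g)\to0$. Also, $\mu(g^{-1}E)=\lim\mu(a_n^{-1}E)=\mu(E)$ for every Borel set $E$.

(2) Let $n$ be large, and consider a tower with $m$ levels in $Z_n$. By (C1)--(C3), it has at least $m+2$ levels in $W$. Swap its levels in $Z_n\setminus W$ with distinct levels in $W\setminus Z_n$. If this permutation is odd, follow it by a transposition of two levels in $W$. At most $2m+2$ levels are moved. Doing this in every tower gives elements $b_n\in A_n$ whose supports form a thin sequence.

(3) The normal closure $N$ of $A$ in $\Gamma$ is generated by perfect groups. So it is perfect and lies in $\Gamma'$, and it suffices to show that $\Gamma/N$ is abelian. Let $g,h\in\Gamma$. By \eqref{EqApprox}, after changing $h$ modulo $N$ we may assume that it is the identity on a nonempty clopen set $W$. By (2), the element $b_na_n^{-1}gb_n^{-1}\in gN$ is supported in $W$ for large $n$, and so it commutes with $h$.
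\end{proof}

\begin{proposition}\label{PropZ}
For a Cantor minimal system $(X,T)$ and $x_0\in X$, there is an admissible sequence for which the four groups of Theorem~\ref{ThmMain} are approximable. Its invariant measures are the $T$-invariant probability measures.
\end{proposition}

\begin{proof}
By \cite[Section 4]{HPS}, there are Kakutani--Rokhlin partitions $\Xi_n$, that is, castles with towers of the form $B,TB,\dots,T^{m-1}B$ and $t_i=T^{i-1}$, with the following properties: $\Xi_{n+1}$ refines $\Xi_n$, condition (C2) holds, and the unions of the bases $B$ decrease to $\{x_0\}$.

Each tower of $\Xi_{n+1}$ is a stack of slices of towers of $\Xi_n$, so $A_n\subset A_{n+1}$. Since $x_0$ is not periodic, $\ell_n\to\infty$, and (C1) holds after we drop finitely many terms. By minimality, a nonempty clopen set meets all orbit segments of some fixed length. This gives (C3).

Let $g\in\FT$ and write $gx=T^{f(x)}x$, where $f$ is locally constant and $|f|\leq L$. For large $n$, the function $f$ is constant on the levels of $\Xi_n$. Remark~\ref{RemCriterion} then applies with $Z_n$ the union of the lowest $L$ and the highest $L$ levels of all towers; this approximation is well known \cite{BK,GM}. Thus $g$ is approximable.

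The set $\{T^jx_0:j\geq0\}$ is a union of columns of each $\Xi_n$, so $A\subset\FT_{x_0}$. Being perfect, $A$ lies in all four groups. Finally, a $T$-invariant measure is invariant under $\FT\supset A$, and the converse follows from Lemma~\ref{LemBasic}(1).
\end{proof}

In Sections~\ref{SecPermutation}--\ref{SecClassification} we fix an admissible sequence $(\Xi_n)$ and an approximable group $\Gamma$.

\section{Products of Permutation Characters}\label{SecPermutation}

In this section we show that the characters listed in the introduction are indecomposable. We begin with two facts about averages over $A_n$, which will be used again in Section~\ref{SecRandom}.

Let $\mu$ be an ergodic invariant measure and $E$ a Borel set. The function $x\mapsto\mu_{n,x}(E)$ is the conditional expectation of $1_E$ with respect to the $A_n$-invariant sets. By the reverse martingale theorem,
\begin{equation}\label{EqErgodic}
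\mu_{n,x}(E)\to\mu(E)\quad\text{for $\mu$-almost every }x.
\end{equation}

\begin{lemma}\label{LemSampling}
Let $x_1,\dots,x_k\in X$ be distinct, and let $s$ be uniformly distributed in $A_n$. The total variation distance between the law of $(sx_1,\dots,sx_k)$ and $\mu_{n,x_1}\times\dots\times\mu_{n,x_k}$ tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For large $n$, the points $x_i$ lie in distinct levels, and the alternating group of each tower is $k$-transitive on its levels. The law of $(sx_1,\dots,sx_k)$ is then the product measure conditioned on the coordinates lying in distinct levels. This condition fails with probability at most $k^2/\ell_n$.
\end{proof}

The next proof uses the classical idea of deducing indecomposability from a multiplicativity property; compare \cite{Thoma,VK}.

\begin{proposition}\label{PropIndecomposable}
The regular character of $\Gamma$ is indecomposable. Every function \eqref{EqMain}, with ergodic invariant measures $\mu_i$ and a homomorphism $\rho:\Gamma\to S^1$, is an indecomposable character of $\Gamma$.
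\end{proposition}

\begin{proof}
Let $g\neq e$, and choose a nonempty clopen set $U$ with $gU\cap U=\emptyset$. The elements of $A$ supported in $U$ form an infinite group, in which only $e$ commutes with $g$. So $g$ has infinitely many conjugates, and $\delta_e$ is indecomposable.

For an invariant measure $\mu$ we have $\mu(\fix(h^{-1}g))=\int\langle\delta_{gx},\delta_{hx}\rangle\,d\mu(x)$, with the inner product of $\ell^2(X)$. Hence the class function $\mu(\fix(\cdot))$ is a character, and so is the function $\chi$ in \eqref{EqMain}. We claim that
\begin{equation}\label{EqMult}
\frac1{|A_n|}\sum_{s\in A_n}\chi(s^{-1}gsh)\to\chi(g)\chi(h)\qquad(g,h\in\Gamma).
\end{equation}
To prove this we may assume that $\rho=1$. The left side is then the integral, with respect to $\mu_1\times\dots\times\mu_k$, of the proportion $p_n(x_1,\dots,x_k)$ of those $s\in A_n$ for which $gshx_i=sx_i$ for all $i$. Invariant measures have no atoms, so the $x_i$ are almost surely distinct.

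If $hx_i\neq x_i$ for some $i$, then Lemma~\ref{LemSampling}, applied to these two points, gives $p_n\leq1/\ell_n+o(1)\to0$. If $h$ fixes every $x_i$, which happens with probability $\chi(h)$, then Lemma~\ref{LemSampling} and \eqref{EqErgodic} give, almost surely,
\[
p_n=\prod_{i=1}^k\mu_{n,x_i}(\fix(g))+o(1)\to\chi(g).
\]
Dominated convergence proves \eqref{EqMult}.

In the GNS representation of $\chi$, put $u_n=|A_n|^{-1}\sum_{s\in A_n}\pi(s^{-1}gs)$. Since $\|u_n\|\leq1$, it follows from \eqref{EqMult} by density that $\tr(u_ny)\to\chi(g)\tr(y)$ for all $y\in\mathcal M$. If $y$ is central, then $\tr(u_ny)=\tr(\pi(g)y)$. So $y-\tr(y)\id$ is orthogonal to $\pi(\Gamma)$ and must vanish. Thus $\mathcal M$ is a factor.
\end{proof}

\section{Projections Associated with Local Subgroups}\label{SecProjections}

In this section we prove the identities \eqref{EqIntro} and show how the projections detect the regular character. Let $\chi$ be a character of $\Gamma$, with GNS data $(\pi,\mathcal M,\tr)$.

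For a clopen set $U$, put $A(U)=\{a\in A:\supp(a)\subset U\}$ and $A_n(U)=A_n\cap A(U)$. The projections
\[
P_n^U=\frac1{|A_n(U)|}\sum_{a\in A_n(U)}\pi(a)
\]
decrease strongly to the projection $P^U\in\mathcal M$ onto the $A(U)$-invariant vectors. Clearly $P^\emptyset=\id$, and
\begin{equation}\label{EqEquivariant}
\pi(a)P^U\pi(a)^{-1}=P^{aU}\qquad(a\in A).
\end{equation}

For a nontrivial finite group $H$, let $d(H)$ be the least dimension of a nontrivial irreducible representation. We have $d(\alt(m))\geq p-1$ for every odd prime $p\leq m-2$. Indeed, a nontrivial representation of $\alt(m)$ is faithful, and a $p$-cycle is conjugate to all its nontrivial powers, so its eigenvalues include all primitive $p$-th roots of unity. The group $A_n(U)$ is the product, over the towers, of the alternating groups on the levels contained in $U$. Therefore (C1)--(C3) give
\begin{equation}\label{EqDimension}
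d(A_n(U))\to\infty\quad\text{for every nonempty clopen set }U.
\end{equation}

\begin{lemma}\label{LemDisplace}
Let $g\in\Gamma$, and let $U$ be a nonempty clopen set with $gU\cap U=\emptyset$. If $y\in\mathcal M$ commutes with $\pi(A(U))$, then
\[
\tr(y\pi(g))=\tr(yP^U\pi(g)).
\]
\end{lemma}

\begin{proof}
Put $H=A_n(U)$. The groups $H$ and $gHg^{-1}$ have disjoint supports, so $(a,b)\mapsto\pi(a)\pi(gbg^{-1})$ is a representation of $H\times H$. The projection onto its invariant vectors is $P_n^U\pi(g)P_n^U\pi(g)^{-1}$. Consider the operator
\[
w=\frac1{|H|}\sum_{a\in H}\pi(a)\pi(ga^{-1}g^{-1}).
\]
On an irreducible subrepresentation $\sigma\otimes\sigma'$ of $H\times H$, it acts as $|H|^{-1}\sum_a\sigma(a)\otimes\sigma'(a^{-1})$. By Schur's orthogonality relations, this is $0$ if $\sigma\not\cong\sigma'$. If $\sigma'=\sigma$, it is the flip $\xi\otimes\eta\mapsto\eta\otimes\xi$ divided by $\dim\sigma$. Thus $w$ is the identity on the invariant vectors and has norm at most $1/d(H)$ on their orthogonal complement. Multiplying by $\pi(g)$ on the right, we obtain
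\[
\Bigl\|\frac1{|H|}\sum_{a\in H}\pi(aga^{-1})-P_n^U\pi(g)P_n^U\Bigr\|\leq\frac1{d(H)}.
\]
Multiply by $y$ and take the trace. Since $y$ commutes with $\pi(H)$, we get
\[
|\tr(y\pi(g))-\tr(yP_n^U\pi(g))|\leq\|y\|/d(H).
\]
Now let $n\to\infty$ and use \eqref{EqDimension}.
\end{proof}

We will use the following consequence of Pieri's rule \cite[Chapter I, (5.16), (5.17) and \S7]{Macdonald}: a one-dimensional representation of $\sym(i)\times\sym(j)$ occurs at most once in the restriction of an irreducible representation of $\sym(i+j)$. The quotient of $\sym(i)\times\sym(j)$ by $\alt(i)\times\alt(j)$ is abelian of order at most $4$. So the vectors fixed by $\alt(i)\times\alt(j)$ form a space of dimension at most $4$ in every irreducible representation of $\sym(i+j)$, and hence in every irreducible representation of $\alt(i+j)$.

\begin{lemma}\label{LemUnion}
For all clopen sets $U$ and $V$ we have $P^UP^V=P^{U\cup V}$.
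\end{lemma}

\begin{proof}
By splitting $U\cup V$ into $U\setminus V$, $U\cap V$ and $V\setminus U$, we reduce to the case of disjoint nonempty sets. Then $P^U$ and $P^V$ commute, and $P^UP^V-P^{U\cup V}$ is a projection. We must show that its trace is zero.

Let $n$ be large, and put $L=A_n(U\cup V)$ and $H=A_n(U)\times A_n(V)$. The inclusion $H\subset L$ is a product, over the towers, of inclusions of the form $\alt(i)\times\alt(j)\subset\alt(i+j)$. We have
\begin{equation}\label{EqDifference}
\tr(P_n^UP_n^V-P_n^{U\cup V})=\frac1{|H|}\sum_{a\in H}\chi(a)-\frac1{|L|}\sum_{a\in L}\chi(a).
\end{equation}
The restriction $\chi|_L$ is a convex combination of normalized characters of irreducible representations $\sigma$ of $L$. For trivial $\sigma$, the right side of \eqref{EqDifference} is $0$. Otherwise it equals $\dim\sigma^H/\dim\sigma$, where $\sigma^H$ is the space of $H$-invariant vectors. This ratio is the product of the corresponding ratios for the towers. Each of them is at most $1$, and one coming from a nontrivial tensor factor of $\sigma$ is at most $4/d(L)$. So \eqref{EqDifference} is at most $4/d(L)$, which tends to $0$.
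\end{proof}

\begin{proposition}\label{PropSupport}
\textup{(1)} For every $a\in A$ we have $\chi(a)=\tr(P^{\supp(a)})$.

\textup{(2)} If $\chi$ is indecomposable and $\chi\neq\delta_e$, then $\bigvee_{U\neq\emptyset}P^U=\id$.
\end{proposition}

\begin{proof}
(1) Let $a\in A_n$, and let $U_1,\dots,U_m$ be the levels of $\Xi_n$ that it moves. Apply Lemma~\ref{LemDisplace} for $i=1,\dots,m$ with $U=U_i$ and $y=P^{U_1}\cdots P^{U_{i-1}}$. Together with Lemma~\ref{LemUnion}, this gives
\[
\chi(a)=\tr(P^{U_1}\cdots P^{U_m}\pi(a))=\tr(P^{\supp(a)}\pi(a))=\tr(P^{\supp(a)}).
\]

(2) Put $q=\id-\bigvee_{U\neq\emptyset}P^U$. By \eqref{EqEquivariant}, $q$ commutes with $\pi(A)$. Every $g\in\Gamma\setminus\{e\}$ moves some nonempty clopen set $U$ off itself, so Lemma~\ref{LemDisplace} gives $\tr(q\pi(g))=\tr(qP^U\pi(g))=0$. Hence
\[
\chi(g)-\tr(q)\delta_e(g)=\tr((\id-q)\pi(g))\qquad(g\in\Gamma).
\]
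The left side is a class function and the right side is positive definite. So $\chi$ is a convex combination of characters in which $\delta_e$ has weight $\tr(q)$. By our assumptions, $\tr(q)=0$.
\end{proof}

\section{The Random Closed Set of a Character}\label{SecRandom}

In this section we compute the restriction to $A$ of a non-regular indecomposable character of $\Gamma$.

Call a point $x\in X$ \emph{generic} if the measures $\mu_{n,x}$ converge weakly$^*$ to an ergodic invariant measure, which we then denote by $\mu_x$. The ergodic measures form a $G_\delta$ set. Hence the generic points form a Borel set, on which $x\mapsto\mu_x$ is Borel. By \eqref{EqErgodic}, applied to the countably many clopen sets, this set has full measure for every ergodic invariant measure. By the ergodic decomposition theorem, the same holds for every invariant measure.

We give the space of closed subsets of $X$, including $\emptyset$, its usual Borel structure. It is generated by the sets $\{K:K\cap U=\emptyset\}$ with $U$ clopen. These sets are closed under finite intersections, so their probabilities determine the law of a random closed set.

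\begin{proposition}\label{PropRandom}
Let $\chi\neq\delta_e$ be an indecomposable character of $\Gamma$. There is a random finite set $K\subset X$, possibly empty, that consists of generic points and satisfies
\begin{equation}\label{EqRandom}
\chi(a)=\mathbb E\prod_{x\in K}\mu_x(\fix(a))\qquad(a\in A).
\end{equation}
\end{proposition}

\begin{proof}
(I) \emph{Construction of $K$.} By Lemma~\ref{LemUnion}, the projections $P^U$ commute. Identify the von Neumann algebra that they generate with $L^\infty(\Omega,\mathbb P)$, so that $\tr$ is the expectation and $P^U$ is the indicator of an event $\Omega_U$. After removing a null set, we have $\Omega_\emptyset=\Omega$ and $\Omega_{U\cup V}=\Omega_U\cap\Omega_V$ for all clopen $U,V$. Define
\[
K(\omega)=X\setminus\bigcup\{U:\omega\in\Omega_U\}.
\]
By compactness, a clopen set $U$ misses $K(\omega)$ if and only if $\omega\in\Omega_U$. So $K$ is a random closed set with $\mathbb P(K\cap U=\emptyset)=\tr(P^U)$. Its law is $A$-invariant by \eqref{EqEquivariant}. Proposition~\ref{PropSupport} says that $\chi(a)=\mathbb P(K\subset\fix(a))$ for $a\in A$, and that $K\neq X$ almost surely.

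\smallskip
(II) \emph{The set $K$ is finite.} For a clopen set $F$, let $p_n(K,F)$ be the proportion of those $s\in A_n$ for which $sK\subset F$. Suppose that $F\neq X$ and that $K$ is infinite. Lemma~\ref{LemSampling}, applied to any $k$ points of $K$, and (C3) give
\[
\limsup_n p_n(K,F)\leq(1-c(X\setminus F))^k.
\]
As $k$ is arbitrary, $p_n(K,F)\to0$. By invariance and dominated convergence,
\[
\mathbb P(K\text{ is infinite and }K\subset F)=\mathbb E\bigl[1_{\{K\text{ is infinite}\}}\,p_n(K,F)\bigr]\to0.
\]
Every proper closed subset of $X$ lies in one of the countably many clopen sets $F\neq X$. Hence $K$ is almost surely finite.

\smallskip
(III) \emph{The formula.} The finite Borel measure $\nu(E)=\mathbb E\bigl[|K\cap E|/(|K|+1)\bigr]$ on $X$ is $A$-invariant, so it vanishes on the non-generic points. Thus, almost surely, all points of $K$ are generic. Lemma~\ref{LemSampling} now gives $p_n(K,F)\to\prod_{x\in K}\mu_x(F)$ almost surely, for every clopen set $F$. Therefore
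\[
\mathbb P(K\subset F)=\mathbb E\,p_n(K,F)\to\mathbb E\prod_{x\in K}\mu_x(F).
\]
Taking $F=\fix(a)$ gives \eqref{EqRandom}.
\end{proof}

\section{Classification of Indecomposable Characters}\label{SecClassification}

In this section we pass from $A$ to $\Gamma$ and deduce Theorem~\ref{ThmMain}.

\begin{theorem}\label{ThmGeneral}
Let $(\Xi_n)$ be an admissible sequence and $\Gamma$ an approximable group. The indecomposable characters of $\Gamma$ are exactly $\delta_e$ and the functions \eqref{EqMain}, where $k\geq0$, the $\mu_i$ are ergodic invariant measures, and $\rho:\Gamma\to S^1$ is a homomorphism.
\end{theorem}

\begin{proof}
These functions are indecomposable characters by Proposition~\ref{PropIndecomposable}. Conversely, let $\chi\neq\delta_e$ be an indecomposable character with GNS data $(\pi,\mathcal M,\tr)$, and let $K$ be given by Proposition~\ref{PropRandom}.

\smallskip
(I) \emph{Extension by continuity.} By \eqref{EqRandom}, for $a,b\in A$ we have
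\[
\|\pi(a)-\pi(b)\|_2^2=2-2\chi(b^{-1}a)\leq2-2\,\mathbb E\,(1-D(a,b))^{|K|}.
\]
Since $K$ is finite, the right side tends to $0$ with $D(a,b)$. So $\pi|_A$ is uniformly continuous. By Lemma~\ref{LemBasic}(1), it extends to a $D$-continuous homomorphism $\pi_0:\Gamma\to U(\mathcal M)$.

Fix $g\in\Gamma$, and take $a_n$ and $Z_n$ as in \eqref{EqApprox}. For every generic $x$ we have $|\mu_x(\fix(a_n))-\mu_x(\fix(g))|\leq D(a_n,g)$. Hence
\begin{equation}\label{EqPiZero}
\tr(\pi_0(g))=\lim_n\chi(a_n)=\mathbb E\prod_{x\in K}\mu_x(\fix(g)).
\end{equation}

\smallskip
(II) \emph{The unitary $z=\pi_0(g)^{-1}\pi(g)$ is a scalar.} Put $r_n=a_n^{-1}g$, so that $\pi(r_n)\to z$ in $\|\cdot\|_2$. Let $h\in\Gamma$ be the identity on some nonempty clopen set $W$, and choose $b_n$ as in Lemma~\ref{LemBasic}(2). By (I), $\pi(b_n)\to\id$, and so $\pi(b_nr_nb_n^{-1})\to z$. For large $n$, the element $b_nr_nb_n^{-1}$ is supported in $W$ and commutes with $h$. Thus $z$ commutes with $\pi(h)$.

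Such elements $h$ generate $\Gamma$. Indeed, they include the $3$-cycles of levels, which generate $A$, and by \eqref{EqApprox} they meet every right coset of $A$. So $z$ is central in the factor $\mathcal M$, and $z=\rho(g)\id$ with $\rho(g)\in S^1$. Since $\pi$ and $\pi_0$ are homomorphisms, so is $\rho$.

\smallskip
(III) \emph{Conclusion.} By (II) and \eqref{EqPiZero}, $\chi$ is the expectation of the random character
\[
\chi_K(g)=\rho(g)\prod_{x\in K}\mu_x(\fix(g)).
\]
Since $\chi$ is indecomposable, the average of $\chi_K$ over any event of positive probability equals $\chi$. So for each $g$ we have $\chi_K(g)=\chi(g)$ almost surely. As $\Gamma$ is countable, $\chi_K=\chi$ almost surely, and $\chi$ has the form \eqref{EqMain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The classification follows from Proposition~\ref{PropZ} and Theorem~\ref{ThmGeneral}. The two commutator subgroups are perfect by Lemma~\ref{LemBasic}(3), so they have no nontrivial homomorphisms into $S^1$.
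\end{proof}

\section{Full Groups of Almost Finite Actions}\label{SecAlmostFinite}

In this section we show that Theorem~\ref{ThmGeneral} applies to minimal almost finite actions. This notion is due to Matui \cite{Matui12}, and we use its formulation for group actions \cite{Suzuki}.

\begin{definition}\label{DefAlmostFinite}
An action of a countable group $\Lambda$ on $X$ is \emph{almost finite} if for every finite $Q\subset\Lambda$ and every $\delta>0$ there are finitely many nonempty clopen sets $B_j$ and finite sets $S_j\subset\Lambda$ such that the sets $sB_j$, $s\in S_j$, partition $X$ and $|QS_j\setminus S_j|<\delta|S_j|$ for all $j$.
\end{definition}

The castles in this definition need not be nested. We make them nested by assigning each old column to the new column that contains its base point. A similar device is used for tilings of amenable groups in \cite{DHZ}.

\begin{proposition}\label{PropAlmostFinite}
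If $\Lambda$ acts on $X$ minimally and almost finitely, then $\mathcal F(\Lambda)$ is approximable for some admissible sequence.
\end{proposition}

\begin{proof}
Enumerate $\mathcal F(\Lambda)$ as $g_1,g_2,\dots$ and the clopen sets as $U_1,U_2,\dots$. We construct castles $\Xi_n$ whose maps $t_i$ agree locally with elements of $\Lambda$. Let $\Xi_0$ have the single level $X$.

Suppose that $\Xi_{n-1}$ is given. Let $\beta:X\to X$ send each of its columns to the point of that column in the first level. The group $\Lambda$ is infinite by minimality. Choose a finite symmetric set $Q\subset\Lambda$ with $e\in Q$ and $|Q|\geq n$ such that $\beta x,g_1x,\dots,g_nx\in Qx$ for all $x$. For finite $S\subset\Lambda$, put $S^\circ=\{s\in S:Q^2s\subset S\}$. We have $|S\setminus S^\circ|\leq|Q^2|\,|Q^2S\setminus S|$. So Definition~\ref{DefAlmostFinite}, applied to $Q^2$ and a small $\delta$, gives pairs $(S_j,B_j)$ with
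\begin{equation}\label{EqInterior}
|S_j^\circ|>(1-1/n)\,|QS_j|\geq n-1.
\end{equation}
After subdividing the sets $B_j$, we may assume that each $sB_j$, $s\in S_j$, lies in a single level of $\Xi_{n-1}$.

Each set $\beta^{-1}(sB_j)$ is then either empty or a slice of a tower of $\Xi_{n-1}$ with first level $sB_j$. For fixed $j$, join these slices into one tower, identifying their first levels by the maps $s's^{-1}$. The resulting towers partition $X$, and their columns are the sets $R=\beta^{-1}(S_jy)$, $y\in B_j$. We have $R\subset QS_jy$. If $x\in S_j^\circ y$ and $i\leq n$, then $\beta x$ and $\beta g_ix$ lie in $Q^2x\subset S_jy$, so $x$ and $g_ix$ lie in $R$.

Put $Z_n=X\setminus\bigcup_jS_j^\circ B_j$. By \eqref{EqInterior}, each new column has at least $n$ points, and the proportion of them in $Z_n$ is less than $1/n$. The maps $g_1,\dots,g_n$ keep every point outside $Z_n$ in its column. The level containing $g_ix$ is a locally constant function of $x$. Hence we can cut the new towers into slices so that $Z_n,U_1,\dots,U_n$ are unions of levels and each $g_i$, $i\leq n$, maps every level outside $Z_n$ onto a level. Let $\Xi_n$ be the resulting castle.

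Its towers are unions of slices of towers of $\Xi_{n-1}$, with compatible identifications, so $A_{n-1}\subset A_n\subset\mathcal F(\Lambda)$. After we drop the terms with $n<5$, conditions (C1) and (C2) hold. Every $g_i$ is approximable by Remark~\ref{RemCriterion}.

It remains to check (C3). If $U$ is nonempty and clopen, then by minimality $X=\gamma_1^{-1}U\cup\dots\cup\gamma_m^{-1}U$ with $\gamma_i\in\Lambda$. By \eqref{EqApprox} and the $A_n$-invariance of $\mu_{n,x}$, we have $\mu_{n,x}(\gamma_i^{-1}U)\leq\mu_{n,x}(U)+o(1)$ uniformly in $x$. Hence $\inf_x\mu_{n,x}(U)\geq1/m-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAlmostFinite}]
Take the sequence given by Proposition~\ref{PropAlmostFinite}. By Lemma~\ref{LemBasic}(3), the group $\mathcal F(\Lambda)'$ is perfect and contains $A$. In particular, $\Gamma$ is approximable. Every $\Lambda$-invariant measure is invariant under $\mathcal F(\Lambda)\supset A$, and the converse holds by Lemma~\ref{LemBasic}(1). The result now follows from Theorem~\ref{ThmGeneral}.
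\end{proof}

\end{document}
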